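\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[all]{xy}
\usepackage{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Inf}{Inf}

\newcommand*{\Gm}{\mathbf{G}_m}
\newcommand*{\Ga}{\mathbf{G}_a}
\newcommand*{\E}{\mathscr{E}}
\newcommand*{\sF}{\mathscr{F}}
\newcommand*{\sL}{\mathscr{L}}
\newcommand*{\sM}{\mathscr{M}}
\newcommand*{\sN}{\mathscr{N}}
\newcommand*{\sO}{\mathscr{O}}
\newcommand*{\scrHom}{\mathscr{H}\mathit{om}}
\newcommand*{\Dual}[1]{\widehat{#1}}
\newcommand*{\kbar}{\overline{k}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
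\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Canonical extensions and the difference map]{Canonical extensions of N\'eron models of Jacobians via the difference map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a proper flat normal curve over a discrete valuation ring, with smooth geometrically connected generic fiber and geometrically reduced closed fiber. A theorem of Cais compares the Mazur--Messing canonical extension of the N\'eron model of the Jacobian with the group of line bundles with regular connection on $X$. We give a short proof, in which the connection is obtained by pulling a rigidification back along $(x,y)\mapsto\sO(y-x)$. The proof does not use Grothendieck's pairing on component groups, and it does not need $X$ to be regular or the residue field to be perfect. We also correct the statement at one point: the comparison map exists only when $X$ has rational singularities. In general the two groups are related by a pullback followed by a pushout.
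\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $R$ be a discrete valuation ring with fraction field $K$ and residue field $k$, and put $S=\Spec R$. The dual $\Dual{A}_K$ of an abelian variety $A_K$ has a universal extension by a vector group. Mazur and Messing \cite[I, \S5]{MM} found a natural smooth model of it over $S$, the \emph{canonical extension}
\begin{equation}\label{canext}
0\longrightarrow\omega_A\longrightarrow\E(\Dual{A})\longrightarrow\Dual{A}\longrightarrow 0,
\end{equation}
in which $A$ and $\Dual{A}$ are the N\'eron models and $\omega_A$ is the vector group of invariant differentials on $A$.

Now take for $A_K$ the Jacobian $J_K=\Pic^0_{X_K/K}$ of a smooth, proper, geometrically connected curve $X_K$. The universal extension then classifies line bundles of degree zero with connection on $X_K$ (see \cite[\S2]{ColemanExt}), and one would like to describe $\E(\Dual{J})$ in the same way using a model of the curve. For the N\'eron model itself such a description is due to Raynaud. We need the following case of it \cite[\S8.4, Proposition 2; \S9.4, Theorem 2; \S9.7, Theorem 1]{BLR}.

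\begin{theorem}[Raynaud]\label{Rthm}
Let $X$ be a proper flat normal $S$-model of $X_K$ with geometrically reduced closed fiber. Then $\Pic^0_{X/S}$ is a smooth separated group scheme over $S$. The homomorphism $\iota:\Pic^0_{X/S}\to J^0$ extending the identity of $J_K$ is an isomorphism exactly when $X$ has rational singularities.\footnote{That is, $R^1\rho_*\sO_{X'}=0$ for a resolution $\rho:X'\to X$. The hypotheses of \cite{BLR} hold here: all geometric multiplicities are $1$, the smooth locus supplies an \'etale quasi-section, and a resolution exists because $X_K$ is smooth \cite[Theorem 2.2.2]{CES}.}
\end{theorem}

Cais \cite{Cais} lifted this to the canonical extension. He introduced the sheaf $\Pic^{\natural,0}_{X/S}$ of line bundles of multidegree zero carrying a connection with values in the relative dualizing sheaf $\omega_{X/S}$ (Definition \ref{regconn}), and compared it with $\E(\Dual{J})^0$. Our purpose is to give a short proof of his theorem \cite[Theorem 1.2]{Cais}, in the following form.

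\begin{theorem}\label{main}
Let $f:X\to S$ be a proper flat normal model of $X_K$ with geometrically reduced closed fiber. Then the rows of
\begin{equation}\label{maindiag}
\vcenter{\xymatrix{
0\ar[r] & \omega_J\ar[r]\ar@{-->}[d] & \E(\Dual{J})^0\ar[r]\ar@{-->}[d] & \Dual{J}^0\ar[r]\ar@{-->}[d] & 0\\
0\ar[r] & f_*\omega_{X/S}\ar[r] & \Pic^{\natural,0}_{X/S}\ar[r] & \Pic^0_{X/S}\ar[r] & 0
}}
\end{equation}
are exact sequences of smooth separated $S$-group schemes, and their generic fibers are canonically isomorphic. The following conditions are equivalent.
\begin{enumerate}
\item[(a)] $X$ has rational singularities.
\item[(b)] The canonical isomorphism of generic fibers extends to a homomorphism \eqref{maindiag} of exact sequences over $S$.
\item[(c)] It extends to an isomorphism of exact sequences over $S$.
\end{enumerate}
Whether or not they hold, the lower row is obtained from the upper one by pullback along a canonical map $u:\Pic^0_{X/S}\to\Dual{J}^0$ and pushout along a canonical map $\alpha:\omega_J\to f_*\omega_{X/S}$.
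\end{theorem}

This differs from the statement in \cite{Cais} in two ways. First, we do not assume that $X$ is regular or that $k$ is perfect. Second, it is asserted there that the homomorphism \eqref{maindiag} always exists, and that it is an isomorphism if and only if (a) holds. The existence assertion is false when (a) fails, as Example \ref{cusp} shows directly, and the last sentence of Theorem \ref{main} is its correct replacement. All the other assertions of \cite[Theorem 1.2]{Cais} are contained in Theorem \ref{main}, with the same comparison map (Remark \ref{unique}).

The only earlier proof that we know is the one in \cite{Cais}. It pulls rigidified extensions back along an Albanese map from the smooth locus of $X$ to $J$. That map need not land in $J^0$, whereas $\E(\Dual{J})$ classifies extensions of $J^0$. The extensions must therefore be prolonged to $J$, and for this Cais proves that Grothendieck's pairing on component groups is perfect, relying on \cite{BoschLorenzini} and \cite{BertapelleBosch}, and then applies \cite{Bosch}. He also has to remove the base point by descent, to construct the lower row of \eqref{maindiag} by \v{C}ech hypercohomology, and to identify the left vertical map by means of the duality compatibilities of \cite{BBM} and \cite{ColemanDuality}.

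We use the difference map $\delta(x,y)=\sO(y-x)$ instead. A connection on a line bundle $\sL$ is a trivialization of $p_1^*\sL^{-1}\otimes p_2^*\sL$ to first order along the diagonal. A rigidification of an extension is a trivialization to first order along the origin. Since $\delta$ sends the diagonal to the origin, it pulls rigidifications back to connections. Only a neighborhood of the diagonal is involved, and that neighborhood maps to $J^0$. Thus component groups never appear, and the construction has no base point. It also shows that connections exist locally, which gives the exactness of the lower row. The left vertical map is controlled by the derivative of $\delta$. Apart from Theorem \ref{Rthm} and the existence of \eqref{canext}, we use only the autoduality of the Jacobian and basic properties of Picard functors and dualizing sheaves. All of these are used in \cite{Cais} too.

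Several ingredients are borrowed. The plan of working on the smooth locus, extending across the singular points by a depth argument, and finishing with Raynaud's theorem and the five lemma is Cais's. The infinitesimal description of connections is Grothendieck's. The use of subtraction on a group to turn a rigidification into a connection on that group comes from \cite[I, \S3]{MM}; see also \cite{Maculan}. Removing a vertical divisor by normalizing along a section, as in Lemma \ref{key}, is familiar from the prolongation of biextensions \cite[Exp.~VIII, \S7]{SGA7}, \cite[\S6.7]{EL}. Lemma \ref{forms} adapts the classical computation of the derivative of the Abel map \cite[\S2]{Milne}.

\bigskip
\noindent{\bf Conventions and Notation:}
Throughout, $f:X\to S$ is as in Theorem \ref{main}, $g$ is the genus of $X_K$, and $\pi$ is a uniformizer of $R$. We write $i:U\hookrightarrow X$ for the smooth locus of $f$. Its complement is a finite set of closed points, since $X_k$ is geometrically reduced. We put $P=\Pic^0_{X/S}$. A line bundle on $X_T$ has its class in $P(T)$ precisely when it has \emph{multidegree zero}, that is, degree zero on every component of every geometric fiber \cite[\S9.2, Corollary 13]{BLR}. Groups are commutative, and exactness refers to the fppf topology. A finite free $R$-module is identified with its vector group, and $\omega_H$ denotes the conormal module of the origin in a smooth $S$-group $H$. Results of \cite{Cais} are numbered as in the arXiv version.

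\section{Canonical extensions and autoduality}\label{recall}

This section records the two published results that describe the upper row of \eqref{maindiag}.

Let $A$ be the N\'eron model of an abelian variety and let $T$ be a smooth $S$-scheme. An extension $E$ of $A^0_T$ by $\Gm$ is in particular a $\Gm$-torsor over $A^0_T$. We write $\sM_E$ for the line bundle whose local generators are the local sections of this torsor. The identity of $E$ trivializes $\sM_E$ along the origin, and the group law of $E$ gives
\begin{equation}\label{additive}
(a+b)^*\sM_E\simeq a^*\sM_E\otimes b^*\sM_E
\end{equation}
for any two $T$-morphisms $a,b$ from a $T$-scheme to $A^0_T$. A \emph{rigidification} of $E$ is a generator $\sigma$ of $\sM_E$ on the first infinitesimal neighborhood $\Inf^1(A^0_T)$ of the origin which extends the given trivialization. Under Baer sum, both $\sM_E$ and $\sigma$ are tensored.

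\begin{proposition}[Mazur--Messing {\cite[I, 2.6.7 and 5.2]{MM}}]\label{MMprop}
On smooth $S$-schemes $T$, the sheaf of isomorphism classes of rigidified extensions $(E,\sigma)$ of $A^0_T$ by $\Gm$ is represented by a smooth separated $S$-group $\E(\Dual{A})$, which fits into the exact sequence \eqref{canext}. A section $w$ of $\omega_A$ maps to the split extension with rigidification $1-w$. The pair $(E,\sigma)$ maps to the point of $\Dual{A}(T)=\Dual{A}_K(T_K)$ that classifies the generic fiber of $\sM_E$. Over $K$, the sequence \eqref{canext} is the universal extension.
\end{proposition}

The sign in $1-w$ is a convention. No sheafification is actually needed: a homomorphism $A^0_T\to\Gm$ is trivial over $K$ and hence trivial, so extensions have no nontrivial automorphisms and their isomorphism classes glue. The preimage of $\Dual{A}^0$ in $\E(\Dual{A})$ is open, and it has connected fibers because $\omega_A$ and $\Dual{A}^0$ do. It is therefore $\E(\Dual{A})^0$. For $A=J$ this gives the upper row of \eqref{maindiag}.

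\begin{proposition}[{\cite[Theorem 6.6 and Lemma 6.9]{Milne}}]\label{auto}
There is an isomorphism $\lambda:\Dual{J}_K\to J_K$ with the following property. For every field extension $K'/K$ and every $x_0\in X(K')$, the map $\lambda_{K'}$ is pullback of line bundles along $j:X_{K'}\to J_{K'}$, $y\mapsto\sO(y-x_0)$.
\end{proposition}

Here $-\lambda^{-1}$ is the canonical principal polarization. We extend $\lambda$ to an isomorphism of N\'eron models and set
\[
u=\lambda^{-1}\circ\iota:P\longrightarrow\Dual{J}^0.
\]

\section{Regular connections and the relative Picard functor}\label{connections}

We turn to the lower row of \eqref{maindiag}. As $X$ is a normal surface, $f$ is Cohen--Macaulay. Its dualizing sheaf $\omega_{X/S}$ is coherent and $S$-flat, commutes with base change, and restricts to $\Omega^1_{U/S}$ on $U$. On a fiber or geometric fiber $C$ of $f$ we have Serre duality, $\Hom(\sF,\omega_C)=H^1(C,\sF)^\vee$ for coherent $\sF$. For these facts see \cite[Theorems 3.5.1 and 3.6.1, Corollary 5.1.3]{Conrad}. The next lemma collects their standard consequences. The argument for its last two parts is that of \cite[\S5.2]{Conrad} and \cite[Lemma 3.2]{Cais}.

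\begin{lemma}\label{omega}
The following statements hold.
\begin{enumerate}
\item $f_*\sO_X=\sO_S$, the module $f_*\omega_{X/S}$ is free of rank $g$, and both commute with arbitrary base change.
\item On a fiber or geometric fiber $C$, no nonzero section of $\omega_C$ is supported at finitely many closed points.
\item $\omega_{X_T/T}=(i_T)_*\Omega^1_{U_T/T}$ for every flat $S$-scheme $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each geometric fiber $C$ is reduced, and it is connected by Zariski's connectedness theorem. Hence $h^0(\sO_C)=1$ and $h^0(\omega_C)=h^1(\sO_C)=g$. These numbers do not depend on the fiber, so (1) follows from cohomology and base change. For a closed point $x$ of a fiber or geometric fiber $C$ we have $\Hom(k(x),\omega_C)=H^1(C,k(x))^\vee=0$, which gives (2). Since $\pi$ is a nonzerodivisor on $\omega_{X/S}$, it follows from (2) that $\omega_{X/S}$ has depth $2$ at the points of $X\setminus U$. This gives (3) for $T=S$, and the general case follows by flat base change.
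\end{proof}

By (3), differentiation on $U$ defines a derivation $d:\sO_X\to\omega_{X/S}$. Base change gives $d:\sO_{X_T}\to\omega_{X_T/T}$ for every $S$-scheme $T$.

\begin{definition}[Cais]\label{regconn}
A \emph{regular connection} on a line bundle $\sL$ on $X_T$ is an additive map $\nabla:\sL\to\sL\otimes\omega_{X_T/T}$ such that $\nabla(hs)=s\otimes dh+h\nabla s$ for local sections $h$ of $\sO_{X_T}$ and $s$ of $\sL$. The isomorphism classes of pairs $(\sL,\nabla)$ with $\sL$ of multidegree zero form a group under tensor product, functorially in $T$. The associated fppf sheaf is $\Pic^{\natural,0}_{X/S}$.
\end{definition}

The regular connections on $\sO_{X_T}$ are the maps $d+\theta$ with $\theta\in\Gamma(X_T,\omega_{X_T/T})$. Distinct $\theta$ give non-isomorphic pairs, because every unit on $X_T$ comes from $T$ and is killed by $d$. Sheafifying and using Lemma \ref{omega}(1), we obtain an exact sequence
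\begin{equation}\label{leftexact}
0\longrightarrow f_*\omega_{X/S}\longrightarrow\Pic^{\natural,0}_{X/S}\longrightarrow P.
\end{equation}

We now introduce the difference map. Points $x,y\in U(T)$ are relative Cartier divisors on $X_T$. The bundle $\sO(y-x)$ has multidegree zero when $x$ and $y$ lie on the same component of each geometric fiber. The irreducible components of $U_{\kbar}$ are disjoint, so this condition defines an open subscheme $W\subset U\times_SU$. It contains the diagonal $\Delta$ and the whole generic fiber $X_K\times_KX_K$. Define
\[
\delta:W\longrightarrow P,\qquad (x,y)\longmapsto\sO(y-x).
\]
Let $p_1,p_2:W\to U$ be the projections, and identify the conormal sheaf of $\Delta$ with $\Omega^1_{U/S}$ by $dh=p_2^*h-p_1^*h$. Since $\delta$ sends $\Delta$ to the origin, it induces a map of conormal sheaves, and hence an $R$-linear map
\[
\delta^*:\omega_P\longrightarrow\Gamma(U,\Omega^1_{U/S})=\Gamma(X,\omega_{X/S}).
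\]

\begin{lemma}\label{forms}
The map $\delta^*$ is an isomorphism.
\end{lemma}

\begin{proof}
Both modules are free of rank $g$, so it suffices to prove that $\delta^*\otimes\kbar$ is injective. Put $C=X_{\kbar}$, and let $w$ lie in the kernel. We regard $w$ as a linear form on $\Lie(P_{\kbar})=H^1(C,\sO_C)$ \cite[\S8.4, Theorem 1]{BLR}.

Let $t$ be a local parameter at a point $x\in U(\kbar)$, and let $x_\epsilon$ be the tangent vector at $x$ given by $t=\epsilon$, where $\epsilon^2=0$. Since $\delta^*w$ vanishes at $x$, the form $w$ kills the tangent vector $\delta(x,x_\epsilon)=\sO(x_\epsilon-x)$. The divisor $x_\epsilon-x$ has local equation $1-\epsilon/t$. Its class is therefore, up to sign, the image of $1/t$ under the coboundary $H^0(\sO_C(x)/\sO_C)\to H^1(\sO_C)$. Consequently, for any sum $D$ of distinct points of $U(\kbar)$, the form $w$ kills the image of the first map in the exact sequence
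\[
H^0(C,\sO_C(D)/\sO_C)\longrightarrow H^1(C,\sO_C)\longrightarrow H^1(C,\sO_C(D))=H^0(C,\omega_C(-D))^\vee.
\]
By Lemma \ref{omega}(2), a nonzero section of $\omega_C$ has a nonzero value at some point of $U(\kbar)$. Adding points to $D$ one at a time, we can thus arrange that $H^0(C,\omega_C(-D))=0$. The first map is then surjective, and $w=0$.
\end{proof}

We write $\delta_J=\iota\circ\delta:W\to J^0$ and set
\[
\alpha=\delta_J^*=\delta^*\circ\iota^*:\omega_J\longrightarrow f_*\omega_{X/S}.
\]

\section{Proof of the main theorem}\label{proof}

Let $G=\E(\Dual{J})^0\times_{\Dual{J}^0}P$ be the pullback of the canonical extension along $u$. It is a smooth $S$-group. We shall construct, in three steps, a homomorphism $\beta$ for which the diagram
\begin{equation}\label{span}
\vcenter{\xymatrix{
0\ar[r] & \omega_J\ar[r] & \E(\Dual{J})^0\ar[r] & \Dual{J}^0\ar[r] & 0\\
0\ar[r] & \omega_J\ar[r]\ar@{=}[u]\ar[d]_{\alpha} & G\ar[r]\ar[u]\ar[d]_{\beta} & P\ar[r]\ar[u]_{u}\ar@{=}[d] & 0\\
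0\ar[r] & f_*\omega_{X/S}\ar[r] & \Pic^{\natural,0}_{X/S}\ar[r] & P &
}}
\end{equation}
commutes.

Fix a smooth $S$-scheme $T$. A \emph{triple} $(E,\sigma,\sL)$ over $T$ consists of a rigidified extension $(E,\sigma)$ of $J^0_T$ by $\Gm$ and a line bundle $\sL$ of multidegree zero on $X_T$, subject to
\begin{equation}\label{match}
\lambda([\sM_E])=[\sL]\quad\text{in }J_K(T_K).
\end{equation}
By Proposition \ref{MMprop}, this condition says exactly that $(E,\sigma)$ and $\sL$ together define a point of $G(T)$.

\medskip\noindent
{\bf Step 1:} We compare $E$ and $\sL$ near the diagonal. Put $\partial\sL=p_1^*\sL^{-1}\otimes p_2^*\sL$ on $W_T$. Both $\partial\sL$ and $\delta_J^*\sM_E$ are canonically trivial on $\Delta_T$, the second because $\sM_E$ is trivialized along the origin. We call an isomorphism between them \emph{normalized} if it respects these trivializations.

\begin{lemma}\label{key}
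For each triple there is a unique normalized isomorphism $\varphi:\delta_J^*\sM_E\to\partial\sL$ over the generic fiber $W_{T_K}$. It extends to a normalized isomorphism over an open neighborhood of $\Delta_T$ in $W_T$, and any two extensions agree where both are defined.
\end{lemma}

\begin{proof}
Let $\sN=\scrHom(\delta_J^*\sM_E,\partial\sL)$, a line bundle trivialized along $\Delta_T$. We seek a generator of $\sN$ that equals $1$ on the diagonal.

Take a finite extension $K'/K$ with $X(K')\neq\emptyset$, and let $j$ be as in Proposition \ref{auto}. Over $K'$ we have $\delta_J=jp_2-jp_1$, so $\delta_J^*\sM_E\simeq\partial(j^*\sM_E)$ by \eqref{additive}. By \eqref{match}, the bundles $j^*\sM_E$ and $\sL$ differ over $K'$ by a line bundle from $T_{K'}$, and this factor cancels in $\partial$. Hence $\sN$ is trivial on $W_{T_{K'}}$. The $K$-schemes $W_K=X_K\times_KX_K$ and $\Delta_K$ are proper and geometrically integral, so the global functions on $W_{T_{K'}}$ and on $\Delta_{T_{K'}}$ are just those on $T_{K'}$. It follows that, after extending scalars to $K'$, the restriction map
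\[
\Gamma(W_{T_K},\sN)\longrightarrow\Gamma(\Delta_{T_K},\sO)
\]
is bijective and the preimage of $1$ generates $\sN$. Both properties then hold over $K$. This proves the first assertion.

Let $z$ be a point of $\Delta_T$ over the closed point of $S$, and put $B=\sO_{W_T,z}$. Since $W_T$ is smooth over $S$, the local rings $B$ and $B/\pi B$ are regular. Thus $\pi$ is a prime element of the domain $B$, and $B[1/\pi]^\times=\pi^{\mathbf{Z}}B^\times$. So $\varphi=\pi^n\varphi_0$ for an integer $n$ and a generator $\varphi_0$ of $\sN_z$. Restricting to the diagonal, where $\varphi=1$, we find that $\pi^n$ is a unit of $\sO_{\Delta_T,z}$. This ring is $R$-flat and has $\pi$ in its maximal ideal, so $n=0$. Therefore $\varphi$ extends to a generator of $\sN$ near $z$. Since $W_T$ and $\Delta_T$ are $S$-flat, the local extensions are unique, glue together, and are normalized.
\end{proof}

\medskip\noindent
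{\bf Step 2:} We turn $\sigma$ into a connection. Let $\Delta_T^1$ be the first infinitesimal neighborhood of $\Delta_T$ in $W_T$. The ideal of $\Delta_T$ in it is $\Omega^1_{U_T/T}$. As $\delta_J$ sends $\Delta_T$ to the origin, it sends $\Delta_T^1$ into $\Inf^1(J^0_T)$. Hence
\[
\tau=\varphi(\delta_J^*\sigma)
\]
is a generator of $\partial\sL$ on $\Delta^1_T$ that equals $1$ on $\Delta_T$. For a local generator $s$ of $\sL|_{U_T}$, define a $1$-form $\theta_s$ by
\begin{equation}\label{theta}
p_1^*s^{-1}\otimes p_2^*s=(1+\theta_s)\,\tau\quad\text{on }\Delta_T^1.
\end{equation}
For a unit $a$ we have $p_2^*a/p_1^*a=1+da/a$ on $\Delta^1_T$, so $\theta_{as}=\theta_s+da/a$. The formulas $\nabla(hs)=s\otimes(dh+h\theta_s)$ therefore define a connection on $\sL|_{U_T}$. By Lemma \ref{omega}(3) and the projection formula,
\[
\sL\otimes\omega_{X_T/T}=(i_T)_*\bigl(\sL|_{U_T}\otimes\Omega^1_{U_T/T}\bigr),
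\]
so $\nabla$ extends uniquely to a regular connection on $\sL$.

Pullbacks and tensor products of normalized isomorphisms are normalized. By the uniqueness in Lemma \ref{key}, the assignment $(E,\sigma,\sL)\mapsto(\sL,\nabla)$ thus respects isomorphisms of triples, commutes with pullback along morphisms of smooth $S$-schemes, and takes sums of triples to tensor products.

\medskip\noindent
{\bf Step 3:} We pass from triples to $G$. The smooth surjection $U\to S$ has sections \'etale locally, and whenever $X_T\to T$ has a section, $\Pic_{X/S}(T)=\Pic(X_T)/\Pic(T)$ by Lemma \ref{omega}(1) and \cite[\S8.1, Proposition 4]{BLR}. So every point of $G(T)$ comes \'etale locally from a triple, and that triple is locally unique up to isomorphism. The classes of the resulting pairs $(\sL,\nabla)$ glue. We obtain homomorphisms $G(T)\to\Pic^{\natural,0}_{X/S}(T)$ over $P(T)$, functorial in the smooth $S$-scheme $T$. Since $G$ and $G\times_SG$ are smooth, Yoneda's lemma turns these into a homomorphism $\beta:G\to\Pic^{\natural,0}_{X/S}$ over $P$ of sheaves on all $S$-schemes.

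A point $w\in\omega_J(T)$ corresponds to the triple with $E$ split, $\sigma=1-w$ and $\sL=\sO_{X_T}$. For this triple $\varphi=1$ and $\tau=1-\alpha(w)$. Taking $s=1$ in \eqref{theta} gives $\nabla=d+\alpha(w)$. As $\omega_J$ is smooth, this shows that $\beta$ restricts to $\alpha$, and \eqref{span} commutes.

\begin{proof}[Proof of Theorem \ref{main}]
The epimorphism $G\to P$ factors through $\Pic^{\natural,0}_{X/S}$, so the last map in \eqref{leftexact} is an epimorphism. Thus $\Pic^{\natural,0}_{X/S}$ is a torsor over $P$ under a vector group. By descent for affine morphisms it is a scheme, affine and smooth over $P$, and hence smooth and separated over $S$. This establishes the lower row of \eqref{maindiag}. Diagram \eqref{span} now exhibits that row as the pushout along $\alpha$ of the pullback of the upper row along $u$.

Suppose that $\iota$ is an isomorphism. Then so is $u$, and so is $\alpha=\delta^*\circ\iota^*$ by Lemma \ref{forms}. By the five lemma, every vertical map in \eqref{span} is an isomorphism. Since $\iota_K$ is the identity, this reasoning always applies over $K$, and the resulting isomorphism from the top row to the bottom row is the canonical isomorphism of generic fibers. If (a) holds, then by Theorem \ref{Rthm} the same reasoning applies over $S$, which gives (c).

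Clearly (c) implies (b). Assume (b), and let $v:\Dual{J}^0\to P$ be the right vertical map. Then $u$ and $v$ are mutually inverse over $K$, and hence over $S$, because both groups are flat and separated. So $\iota=\lambda\circ u$ is an isomorphism, and (a) follows from Theorem \ref{Rthm}.
\end{proof}

\begin{remark}\label{unique}
Our isomorphism of generic fibers is the only homomorphism between these two exact sequences that is linear on the left and equal to $\lambda$ on the right. Indeed, the left map is determined by the universal property of the upper sequence. Two choices of the middle map then differ by a homomorphism from the abelian variety $\Dual{J}_K$ to a vector group, which is zero. In particular, once sign conventions are matched, our isomorphism is the one defined in \cite[\S4]{Cais} by pullback along an Albanese map.
\end{remark}

\section{A model with a non-rational singularity}\label{example}

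We finish by checking directly that the homomorphism \eqref{maindiag} can fail to exist under the hypotheses of \cite[Theorem 1.2]{Cais}.

\begin{example}\label{cusp}
Let $R=\mathbf{C}[[\pi]]$, and let $X\subset\mathbf{P}^2_R$ be the cubic $y^2z=x^3+\pi^6z^3$. This hypersurface is smooth over $S$ away from one closed point, so it is normal. The residue field is perfect, and the closed fiber is a reduced cuspidal cubic, so that $P_k\simeq\Ga$. Rescaling $x$ by $\pi^2$ and $y$ by $\pi^3$ shows that $X_K$ has good reduction. Hence $J$ and $\Dual{J}$ are elliptic curves over $S$.

Any homomorphism $v:\Dual{J}\to P$ is zero on the closed fiber, because $\Dual{J}_k$ is an elliptic curve and $P_k$ is affine. By rigidity, the homomorphism of elliptic curves $\iota\circ v$ is then zero, and so $v_K=0$. Thus no isomorphism between the generic fibers of the rows of \eqref{maindiag} extends to a homomorphism from the upper row to the lower one.
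\end{example}

\begin{remark}
The discrepancy comes from \cite[Lemma 4.1]{Cais}, which identifies line bundles on $U_T$ with line bundles on $X_T$. The proof given there shows that restriction is injective, but a line bundle on $U$ need not extend to $X$ when $X$ is not locally factorial. No such problem arises for regular $X$. Our argument never extends a line bundle from $U_T$, since $\sL$ is given on $X_T$ from the start. The application to de~Rham cohomology in \cite[Corollary 5.6]{Cais} assumes rational singularities, so Theorem \ref{main} supplies the isomorphism that it needs.
\end{remark}

\end{document}
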